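\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dcl}{\operatorname{dcl}^{eq}}
\newcommand{\acl}{\operatorname{acl}^{eq}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{A short proof of elimination of imaginaries in ordered abelian groups with bounded regular rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vicar\'ia's theorem that an ordered abelian group $\Gamma$ of bounded regular rank weakly eliminates imaginaries in the sorts $\Gamma/\Delta$ and $\Gamma/(\Delta+\ell\Gamma)$, where $\Delta$ ranges over the definable convex subgroups. The ways of writing a definable set as a fixed Boolean combination of linear preimages of end-segments and cosets form a compact space. We pick an invariant point of this space, one coordinate at a time. No definable types and no induction on the regular rank are needed. Full elimination in the dp-minimal case follows.
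\end{abstract}

\section{Introduction}

The model theory of ordered abelian groups goes back to the work of Robinson and Zakon \cite{RZ} on regular groups. Definable sets in an arbitrary ordered abelian group are described by the relative quantifier elimination of Gurevich and Schmitt, and by that of Cluckers and Halupczok \cite{CH}. For groups of bounded regular rank, also called groups with finite spines, Farr\'e \cite{Farre} and Halevi and Hasson \cite{HH} deduced that linear inequalities and congruences suffice.

The imaginaries of these groups were classified by Vicar\'ia \cite{V}, as a step towards the study of imaginaries in henselian valued fields \cite{V2,RKV}. Our purpose is to give a simpler proof of her two results. The \emph{quotient sorts} are the groups $\Gamma/\Delta$ and $\Gamma/(\Delta+\ell\Gamma)$, for $\Delta$ a definable convex subgroup and $\ell\geq 2$.

\begin{theorem}\label{introA}
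Every ordered abelian group of bounded regular rank weakly eliminates imaginaries in the quotient sorts.
\end{theorem}

\begin{theorem}\label{introB}
Every dp-minimal ordered abelian group $\Gamma$ eliminates imaginaries in the quotient sorts, after the elements of the groups $\Gamma/\ell\Gamma$, $\ell\geq 2$, are named by constants.
\end{theorem}

The proof in \cite{V} rests on a criterion of Hrushovski \cite[Lemma 1.17]{Hr}. To apply it, one classifies the definable end-segments using regular convex subgroups, and codes them by induction on the $n$-regular rank. One then codes all definable types, and builds a definable type in each non-empty definable subset of $\Gamma$ in $\omega$ stages.

We start from the same two background facts: quantifier elimination, and the definability without parameters of the definable convex subgroups. We then work directly with a quantifier-free description of the set to be coded. Keeping the shape of the description fixed, we let its end-segments and cosets vary. If arbitrary end-segments and the empty set are allowed, the descriptions form a compact space. We shrink each end-segment in turn as far as possible. Each coset either has only finitely many possible values, and is then algebraic, or can be replaced by the empty set. This finite procedure takes the place of Hrushovski's criterion and of both arguments about definable types. End-segments still have to be coded, and we do so by a direct estimate that makes no use of regularity.

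The remaining sections have the following content.
\begin{enumerate}
\item Section \ref{prelim}: We fix notation and state the results that we quote.
\item Section \ref{segments}: We code each definable end-segment by a single element of a quotient sort.
\item Section \ref{compact}: We give the compactness argument.
\item Section \ref{results}: We deduce Theorems \ref{introA} and \ref{introB}.
\end{enumerate}

Several ideas come from earlier work. Proposition \ref{coding} is a form of \cite[Propositions 3.3 and 3.6]{V}, and as there we pass to the quotient by the stabilizer of the segment, a classical invariant of cuts (see \cite{Kuhlmann}). Moving to the lower end of a set, and the alternative between finitely many cosets and none, both occur in the construction of definable types in \cite[Proposition 4.4]{V}. Our deduction of Theorem \ref{introB} from Theorem \ref{introA} is essentially Vicar\'ia's. Nested families and disjoint families are treated on an equal footing in the $(2,1)$-semi-equations of Chernikov and Mennen \cite{CM}, which are related to the weakly normal formulas of stability theory \cite{HP}.

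Hils and Mennuni \cite{HM} independently proved the regular case of Theorem \ref{introA}, also through definable types. Liccardo \cite{Liccardo} showed that even weak elimination can fail without additional sorts. For recent work aimed at arbitrary ordered abelian groups, see Wells \cite{Wells}.

\section{Preliminaries}\label{prelim}

\subsection*{Elimination of imaginaries}

Throughout, $\Gamma$ is an ordered abelian group in the language $\{+,-,0,\leq\}$, and \emph{definable} means definable with parameters. Our results concern only the theory of $\Gamma$, so we assume that $\Gamma$ is $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous. The code of a definable set $X$ is denoted by $\code{X}\in\Gamma^{eq}$. Every imaginary is interdefinable with the code of a definable subset of some $\Gamma^n$.

Let $E\subseteq\Gamma^{eq}$ be countable. A subset of $\Gamma^n$, definable or not, is \emph{$E$-invariant} if it is fixed setwise by $\Aut(\Gamma/E)$. Recall that an imaginary lies in $\dcl(E)$ exactly when it is fixed by $\Aut(\Gamma/E)$, and in $\acl(E)$ exactly when its orbit under this group is finite.

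\begin{definition}
The group $\Gamma$ \emph{weakly eliminates imaginaries} in a collection of sorts if each $e\in\Gamma^{eq}$ lies in $\dcl(a)$ for some finite tuple $a\in\acl(e)$ from those sorts. It \emph{eliminates imaginaries} in those sorts if $a$ can always be taken in $\dcl(e)$.
\end{definition}

\subsection*{Ordered abelian groups of bounded regular rank}

\begin{definition}
An ordered abelian group is \emph{$n$-regular} if each of its intervals with at least $n$ points contains a multiple of $n$. The group $\Gamma$ has \emph{bounded regular rank} if for each $n\geq2$ there is a finite chain of convex subgroups from $\{0\}$ to $\Gamma$ whose successive quotients are $n$-regular and, except possibly for the first, not $n$-divisible.
\end{definition}

The next fact is \cite[Proposition 2.3]{Farre}; see also \cite[Proposition 3.3]{HH}.

\begin{fact}\label{convex}
Having bounded regular rank is preserved under elementary equivalence. In a group of bounded regular rank, every definable convex subgroup is $\emptyset$-definable.
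\end{fact}

For Theorem \ref{introB} we also need the following. The first assertion is part of \cite[Proposition 5.1]{JSW}. The second follows from it by \cite[Remark 2.2(5) and Proposition 2.3]{Farre}; see also \cite[Theorem 1]{HH}.

\begin{fact}\label{dp}
If $\Gamma$ is dp-minimal, then $\Gamma/p\Gamma$ is finite for every prime $p$, and $\Gamma$ has bounded regular rank.
\end{fact}

\subsection*{Quantifier elimination and the quotient sorts}

From now on $\Gamma$ has bounded regular rank. Put
\[
\mathcal H=\{\Delta+\ell\Gamma \mid \Delta \text{ a definable convex subgroup},\ \ell\geq 0\}.
\]
The members of $\mathcal H$ are $\emptyset$-definable by Fact \ref{convex}. Up to one-point sorts, the quotient sorts are the groups $\Gamma/H$ with $H\in\mathcal H$, and they include $\Gamma$ itself. We regard them as sorts of $\Gamma^{eq}$. The language $\mathcal L_Q$ of \cite{V} adds only $\emptyset$-definable symbols on these sorts, so it makes no difference whether we use it. For $E\subseteq\Gamma^{eq}$, let $Q(E)$ be the set of elements of $E$ that lie in quotient sorts.

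For a convex subgroup $\Delta$, let $1_\Delta\in\Gamma$ represent the least positive element of $\Gamma/\Delta$ if there is one, and put $1_\Delta=0$ otherwise. The following is \cite[Proposition 3.4]{HH}; see also \cite[Theorem 2.4]{Farre}.

\begin{fact}\label{QE}
The group $\Gamma$ eliminates quantifiers once we add the relations $x-y\in k1_\Delta+\Delta+\ell\Gamma$, for $k\in\mathbb Z$, $\ell\geq0$ and $\Delta$ a definable convex subgroup.

In particular, each definable subset of $\Gamma^n$ is a Boolean combination of sets $\lambda^{-1}(C)$, where $\lambda:\Gamma^n\to\Gamma$ is a linear form with integer coefficients and $C$ is either a ray $[\beta,\infty)$ or a coset of a member of $\mathcal H$.
\end{fact}

\section{Definable end-segments}\label{segments}

An \emph{end-segment} is an upward closed subset of $\Gamma$, possibly $\emptyset$ or $\Gamma$. The end-segments are linearly ordered by inclusion. We first code the definable ones, and then pass to the invariant ones.

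\begin{proposition}\label{coding}
Let $S\neq\emptyset,\Gamma$ be a definable end-segment. Then $\code{S}$ is interdefinable with an element of a quotient sort.
\end{proposition}

\begin{proof}
The stabilizer $\Delta=\{d\in\Gamma\mid d+S=S\}$ is a definable subgroup. It is convex, because $0\leq d'\leq d$ gives $d+S\subseteq d'+S\subseteq S$. Hence it is $\emptyset$-definable. We use bars for images in $\bar\Gamma=\Gamma/\Delta$, and note that $S$ is the preimage of $\bar S$. If $\bar S$ has a minimum, that element is interdefinable with $\code S$. So assume that it has none.

\medskip
\noindent\emph{Step 1. For each $N\geq1$ and each positive $\varepsilon\in\bar\Gamma$, there are $x\in\Gamma$ and $d>0$ with}
\begin{equation}\label{small}
x\notin S,\qquad x+d\in S,\qquad N\bar d<\varepsilon.
\end{equation}
Whenever $\bar d>0$ we have $d+S\subsetneq S$, so there is $x\notin S$ with $x+d\in S$. If $\bar d$ were the least positive element of $\bar\Gamma$, then $\bar x+\bar d$ would be the minimum of $\bar S$. Thus $\bar\Gamma$ is densely ordered. Now cut $[0,\varepsilon]$ into $N+1$ intervals of positive length, and take for $\bar d$ the least of the lengths.

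\medskip
Call an end-segment \emph{basic} if it has the form
\begin{equation}\label{basic}
\{x\in\Gamma\mid nx+\Lambda\mathrel{\square}\beta+\Lambda \text{ in } \Gamma/\Lambda\},
\end{equation}
where $n\geq1$, $\beta\in\Gamma$, $\Lambda$ is a convex subgroup and $\square\in\{>,\geq\}$.

\medskip
\noindent\emph{Step 2. The end-segment $S$ is basic.}
A condition $nx\in\beta+\Lambda$ defines a difference of two basic end-segments. A condition $nx\in\beta+\Lambda+\ell\Gamma$ is preserved under translation by $\ell\Gamma$. So by Fact \ref{QE} there is $N\geq 1$ such that $S$ is a Boolean combination of basic end-segments $S_1,\dots,S_r$ and of unions of cosets of $N\Gamma$.

Suppose that no $S_i$ equals $S$. Choose $u\notin S$ lying in every $S_i\supsetneq S$, and $v\in S$ lying in no $S_i\subsetneq S$. Each $S_i$ then contains $[u,v]$ or is disjoint from it. Hence, within $[u,v]$, membership in $S$ depends only on the class modulo $N\Gamma$.

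Pick $w\in S$ with $\bar w<\bar v$, and take $x,d$ as in \eqref{small} for $\varepsilon=\bar v-\bar w$. Replacing $x$ by $\max(x,u)$ preserves \eqref{small}, so we may assume $x\geq u$. As $x<w$, we get $u\leq x<x+Nd<v$. But $x\notin S$ and $x+Nd\in S$, a contradiction.

\medskip
\noindent\emph{Step 3. The code.}
Write $S$ in the form \eqref{basic}. Then $\Lambda\subseteq\Delta$, so $n\bar x>\bar\beta$ implies $x\in S$, which in turn implies $n\bar x\geq\bar\beta$. An element $z\in\bar S$ with $nz=\bar\beta$ would be the minimum of $\bar S$. Therefore the equality
\[
\bar S=\{z\in\bar\Gamma\mid nz>b\}
\]
holds for $b=\bar\beta$. Suppose that it held for two values $b<b'$. Taking $N=n$ and $\varepsilon=b'-b$ in \eqref{small}, we would get $b'<n\bar x+n\bar d<b+\varepsilon=b'$. So $\bar\beta$ is the only such value, and it is interdefinable with $\code S$.
\end{proof}

\begin{corollary}\label{invariant}
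Let $E=\acl(E)$ be countable. Every $E$-invariant end-segment $S$, definable or not, is $Q(E)$-invariant.
\end{corollary}

\begin{proof}
Let $v\in S$ and $u\notin S$. It suffices to show that no automorphism over $Q(E)$ sends $v$ to $u$. All realizations of $\operatorname{tp}(v/E)$ lie in $S$, so they are greater than $u$. By saturation, $v$ belongs to an $E$-definable set all of whose elements are greater than $u$. The upward closure of this set is an $E$-definable end-segment that contains $v$ and omits $u$. By Proposition \ref{coding} it is $Q(E)$-definable.
\end{proof}

\section{A compactness argument to eliminate imaginaries}\label{compact}

In this section we fix a countable set $E=\acl(E)$ and put $G=\Aut(\Gamma/E)$. We identify the power set of $\Gamma$ with $\{0,1\}^\Gamma$, which is compact and Hausdorff in the product topology. A set $I$ lies in the closure of a family $P$ exactly when, for each finite $F\subseteq\Gamma$, some $C\in P$ satisfies $C\cap F=I\cap F$.

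\begin{definition}
The \emph{standard families} are the family $\mathcal F_<$ of all end-segments and, for each $H\in\mathcal H$, the family $\mathcal F_H$ consisting of the cosets of $H$ and the empty set.
\end{definition}

Each standard family is preserved by $G$. Each is also closed, being defined by conditions on $C$ that involve two points at a time. For $\mathcal F_<$ these are $x\in C\Rightarrow y\in C$, for all $x<y$. For $\mathcal F_H$ they are $x\in C\Rightarrow(y\in C\Leftrightarrow x-y\in H)$, for all $x,y$.

\begin{lemma}\label{fixed}
Let $P$ be a non-empty closed subset of a standard family. If $G$ preserves $P$, then some member of $P$ is $E$-invariant.
\end{lemma}

\begin{proof}
Suppose first that $P$ is a finite subset of some $\mathcal F_H$. Each coset in $P$ is then an element of $\Gamma/H$ with finite $G$-orbit, so it lies in $\acl(E)=E$. Thus every member of $P$ is $E$-invariant.

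In the remaining cases we show that the $E$-invariant set $I=\bigcap P$ lies in the closure of $P$, and hence in $P$. Let $F\subseteq\Gamma$ be finite. If $P\subseteq\mathcal F_<$, the sets $C\cap F$ with $C\in P$ form a finite chain, whose least member is $I\cap F$. If $P$ is an infinite subset of $\mathcal F_H$, its members are pairwise disjoint, so $I=\emptyset$ and some member of $P$ misses $F$.
\end{proof}

\begin{proposition}\label{presentation}
Every $E$-definable set $X\subseteq\Gamma^n$ is a Boolean combination of sets $\lambda^{-1}(D)$, where $\lambda$ is a linear form with integer coefficients and $D$ is an $E$-invariant member of a standard family.
\end{proposition}

\begin{proof}
By Fact \ref{QE} there are a Boolean term $B$, linear forms $\lambda_1,\dots,\lambda_m$ and standard families $\mathcal F_1,\dots,\mathcal F_m$ such that the set $K_0$ of all tuples $(C_1,\dots,C_m)\in\mathcal F_1\times\dots\times\mathcal F_m$ satisfying
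\[
X=B\big(\lambda_1^{-1}(C_1),\dots,\lambda_m^{-1}(C_m)\big)
\]
is non-empty. Whether the two sides agree at a given $x\in\Gamma^n$ depends only on the truth values of the $m$ statements $\lambda_j(x)\in C_j$. So $K_0$ is closed, hence compact. It is preserved by $G$, since $G$ fixes $X$ and commutes with each $\lambda_j$.

For $j=1,\dots,m$ in turn, apply Lemma \ref{fixed} to the projection of $K_{j-1}$ to $\mathcal F_j$, which is non-empty, compact and preserved by $G$. Let $D_j$ be an $E$-invariant member of this projection, and put
\[
K_j=\{(C_1,\dots,C_m)\in K_{j-1}\mid C_j=D_j\}.
\]
Then $K_j$ is again non-empty, compact and preserved by $G$. At the end we have $(D_1,\dots,D_m)\in K_m\subseteq K_0$.
\end{proof}

\section{Main Results}\label{results}

\begin{theorem}\label{main}
An ordered abelian group $\Gamma$ of bounded regular rank weakly eliminates imaginaries in the quotient sorts.
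\end{theorem}

\begin{proof}
Let $e=\code X$ with $X\subseteq\Gamma^n$ definable, and let $E=\acl(e)$, a countable set. By Proposition \ref{presentation}, $X$ is a Boolean combination of sets $\lambda_j^{-1}(D_j)$, where each $D_j$ is an $E$-invariant end-segment (possibly empty) or an $E$-invariant coset of a member of $\mathcal H$. The end-segments are $Q(E)$-invariant by Corollary \ref{invariant}. The cosets are themselves elements of $Q(E)$. So $X$ is $Q(E)$-invariant, and therefore $e\in\dcl(a)$ for some finite tuple $a$ from $Q(E)\subseteq\acl(e)$.
\end{proof}

\subsection*{The dp-minimal case}

\begin{corollary}
A dp-minimal ordered abelian group $\Gamma$, with constants for the elements of $\Gamma/\ell\Gamma$ for all $\ell\geq2$, eliminates imaginaries in the quotient sorts.
\end{corollary}

\begin{proof}
By Fact \ref{dp}, $\Gamma$ has bounded regular rank. Moreover $\Gamma/\ell\Gamma$ is finite for all $\ell\geq1$, since $[\Gamma:k\ell\Gamma]=[\Gamma:k\Gamma][\Gamma:\ell\Gamma]$. Adding constants does not change the definable sets, and can only enlarge $\dcl$ and $\acl$. So Theorem \ref{main} remains true in the expansion. Given an imaginary $e$, take a finite tuple $a\in\acl(e)$ from the quotient sorts with $e\in\dcl(a)$.

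A coordinate of $a$ in a sort $\Gamma/(\Delta+\ell\Gamma)$ with $\ell\geq2$ is the image of a constant under the natural map from $\Gamma/\ell\Gamma$, so it lies in $\dcl(\emptyset)$. A coordinate in a sort $\Gamma/\Delta$ belongs to a finite $e$-definable subset of a $\emptyset$-definable linear order, so it lies in $\dcl(e)$. Hence $a\in\dcl(e)$.
\end{proof}

\end{document}
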